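# Optimal top income taxes with heterogeneous elasticities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Diamond–Saez formula sets the top income tax rate at $1/(1+a\bar\varepsilon)$, where $a$ is the Pareto index and $\bar\varepsilon$ is the average elasticity of top incomes. When elasticities differ across taxpayers, the formula is only a first-order condition in a nonconvex problem with two-dimensional types. We prove that it gives the global optimum whenever no top earner is more than five times as elastic as another. With quasilinear isoelastic preferences and a Pareto tail, the flat top bracket at this rate is then the unique revenue maximizer among all nondecreasing schedules, including those with kinks and notches. The factor five cannot be increased. Under the same condition, and whatever the schedule at lower incomes, the average rate of every optimal schedule converges to the Diamond–Saez rate. We assume no smoothness and allow taxpayers to jump between distant incomes.

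**Keywords:** Optimal taxation, Top tax rate, Multidimensional screening, First-order approach.

**JEL classification:** D82; H21.

## 1 Introduction

**Top tax rates.** Advice on taxing executives, entrepreneurs and other high earners often rests on a single formula. If top incomes have Pareto index $a$ and average elasticity $\bar\varepsilon$, the revenue-maximizing rate in the top bracket is
$$\tau=\frac{1}{1+a\bar\varepsilon}.\tag{1}$$
With $a=1.5$ and $\bar\varepsilon=0.25$, this is the 73 percent of Diamond and Saez (2011). Part of the formula's appeal is that only the average elasticity enters, so it appears to apply to a population of very different taxpayers.

The derivation of (1) compares one flat rate with another. With a common elasticity, the methods of Mirrlees (1971) and Diamond (1998) show that no nonlinear schedule does better. With heterogeneous elasticities, the government has a further option. By letting the marginal rate fall over a range of incomes, it can induce elastic taxpayers to skip that range while inelastic taxpayers remain in it. The two groups then face different effective rates under the same schedule. First- and second-order conditions do not rule out gains from such schedules. To our knowledge, the global optimality of (1) has not been established for any nondegenerate distribution of elasticities.

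We establish it for every distribution whose largest elasticity is at most five times its smallest, and we show that five is the exact limit of such a statement. Section 2 presents the model. Section 3 represents the revenue of an arbitrary schedule in terms of the income ranges that each elasticity group skips.

Section 4 contains the main result. We split the population into pairs of elasticity groups with the same average elasticity. For each pair, we show that any range skipped by the more elastic group yields strictly less revenue than it would under some flat rate. An example shows that this fails as soon as the ratio of elasticities may exceed five.

Section 5 allows an arbitrary schedule at lower incomes. We prove that the average tax rate of any optimal schedule converges to (1). Convergence is usually assumed in derivations of the asymptotic rate.

Throughout, there are no income effects and the tax bill is nondecreasing in income. Our results do not cover schedules with negative marginal rates.

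### 1.1 Related literature

**Literature on optimal tax formulas.** Diamond (1998) derives the top rate with a common elasticity. Saez (2001) obtains (1) for heterogeneous populations by perturbing a linear top bracket. Jacquet and Lehmann (2021) derive the nonlinear formula with multidimensional types as a necessary condition, under smoothness assumptions, and Spiritus et al. (2025) treat several incomes. Bergstrom and Dodds (2021) add the terms that arise when taxpayers jump between optimal incomes. Yang and Dworczak (2026) point out that the perturbation method relies on the validity of the taxpayer's first-order condition, and suggest imposing progressivity as a constraint. We prove sufficiency at the top without smoothness or progressivity.

**Literature on tests of tax schedules.** Werning (2007) and Bierbrauer, Boyer and Hansen (2023) test whether a given schedule is Pareto efficient. The closest work to ours is by Sturm Becko and Sztutman. They derive a second-order test from smooth reforms and show that it fails when elasticities vary enough within an income level. The insight that a schedule can be improved by sorting taxpayers according to their elasticities is theirs, and our example in Section 4.1 is in that spirit. Our main result goes in the other direction and covers reforms of any size.

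**Literature on multidimensional screening.** Laffont, Maskin and Rochet (1987) and Deneckere and Severinov (2017) study two-dimensional types with one instrument. Our revenue representation is the demand profile of Wilson (1993), corrected for skipped incomes. Indifference curves here are ordered by curvature, as in the double-crossing model of Chen, Ishida and Suen (2022). One step in the proof of our main inequality uses the sign-change method of Karlin and Novikoff (1963).

## 2 Model

A taxpayer privately knows her skill $n>0$ and her elasticity $\varepsilon\in[\varepsilon_L,\varepsilon_H]$, where $\varepsilon_L>0$. She chooses an income $y\ge0$ to maximize
$$y-T(y)-\int_0^y (x/n)^{1/\varepsilon}\,dx .$$
Types with $n>1$ are distributed according to $an^{-a-1}dn\,dF(\varepsilon)$, where $a>1$ and $F$ is any finite nonzero measure. Thus every elasticity group has a Pareto tail with the same index.

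**Assumption 1 (Bounded dispersion).** $\varepsilon_H\le5\varepsilon_L$.

A *schedule* is a nondecreasing, left-continuous function $T:[0,\infty)\to\mathbb R$. Monotonicity is without loss if taxpayers may declare more than they earn. Left-continuity ensures that optimal incomes exist.

By strict single crossing in $n$, every optimal income of a higher skill is at least as large as every optimal income of a lower skill with the same elasticity. Ties therefore concern a null set of types. Nobody earns more than $n$, so the schedule above $1$ does not affect types with $n\le1$.

**Top brackets.** A *bracket schedule* is a schedule that vanishes on $[0,1]$. For these schedules it is convenient to extend the measure $an^{-a-1}dn$ to all $n>0$ and let everyone choose from $[1,\infty)$. Types with $n\le1$ then choose $1$ and contribute zero to the following integrals.

For elasticity $\varepsilon$, let $R_\varepsilon(T)$, $G_\varepsilon(T)$ and $Z_\varepsilon(T)$ be the integrals over skills of $T(y)$, $y-1$ and $\int_1^y(x/n)^{1/\varepsilon}dx$, evaluated at the chosen incomes. They are finite because $a>1$. The group's utility from the bracket is $U_\varepsilon=G_\varepsilon-R_\varepsilon-Z_\varepsilon$. Total revenue and utility are $R=\int R_\varepsilon\,dF$ and $U=\int U_\varepsilon\,dF$.

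**Flat brackets.** Let $T_\tau(y)=\tau(y-1)^+$ for $\tau\in(0,1)$. Under $T_\tau$ a taxpayer earns $\max\{1,n(1-\tau)^\varepsilon\}$, so
$$R(T_\tau)=\frac{L(\tau)}{a-1},\qquad L(\tau)=\tau\int(1-\tau)^{a\varepsilon}dF(\varepsilon).$$
Let $\pi_\tau$ be the probability measure proportional to $(1-\tau)^{a\varepsilon}dF$. It is the income-weighted distribution of elasticities above the threshold. Write $\bar\varepsilon(\tau)$ for its mean and put
$$\varepsilon_\tau=\frac{1-\tau}{a\tau}.$$
Formula (1) says that $\bar\varepsilon(\tau)=\varepsilon_\tau$.

**Lemma 1 (The Diamond–Saez rate).** *Under Assumption 1, (1) has a unique solution $\tau^*$. The function $L$ is strictly increasing below $\tau^*$ and strictly decreasing above it, and $\bar\varepsilon(\tau)\ge\varepsilon_\tau$ for $\tau\ge\tau^*$.*

*Proof.* A random variable with values in $[c,\rho c]$ and mean $m$ has variance at most
$$(\rho c-m)(m-c)\le\frac{(\rho-1)^2}{4\rho}\,m^2,\tag{2}$$
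which is less than $m^2$ for $\rho\le5$. We have $(\ln L)'=a\,(\varepsilon_\tau-\bar\varepsilon(\tau))/(1-\tau)$. Where this vanishes,
$$(1-\tau)^2(\ln L)''=a^2\big(\operatorname{Var}_{\pi_\tau}\varepsilon-\bar\varepsilon^2\big)-a\bar\varepsilon<0 .$$
Since $L$ vanishes at $0$ and $1$, the claims follow. ∎

## 3 Revenue from arbitrary schedules

Taxpayers with the same marginal cost at a given income are ordered by the curvature of their costs.

**Nesting.** Suppose that $y_0>0$ is optimal for a taxpayer with elasticity $\varepsilon'$ whose marginal cost at $y_0$ is $v$. Then $y_0$ is optimal for the type $(y_0v^{-\varepsilon},\varepsilon)$ for every $\varepsilon\le\varepsilon'$. Indeed, that type's marginal cost $v(y/y_0)^{1/\varepsilon}$ is weakly higher above $y_0$ and weakly lower below it.

Fix a bracket schedule $T$. Let $Y_\varepsilon$ be the set of incomes that are optimal for some skill with elasticity $\varepsilon$. By nesting, $Y_{\varepsilon'}\subseteq Y_\varepsilon$ when $\varepsilon\le\varepsilon'$. Let $\hat y=\sup Y_\varepsilon$, and call the components of $(1,\hat y)\setminus Y_\varepsilon$ the *gaps* of group $\varepsilon$.

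For $y\in(1,\hat y)$, let $N_\varepsilon(y)$ be the supremum of the skills that have an optimal income at most $y$. Define
$$w_\varepsilon(y)=\big(y/N_\varepsilon(y)\big)^{1/\varepsilon}.$$
This is the net-of-tax rate that the group effectively faces at $y$.

**Lemma 2 (Revenue representation).**

1. *The value $\hat y\in[1,\infty]$ does not depend on $\varepsilon$. Gaps are bounded open intervals with endpoints in $Y_\varepsilon$.*
2. *Each $y\in Y_\varepsilon\cap(1,\hat y)$ is optimal for skill $N_\varepsilon(y)$. On a gap, $N_\varepsilon$ is constant and both endpoints are optimal for that skill.*
3. *The function that equals $T$ on $Y_\varepsilon$ and is affine across gaps is Lipschitz, with slope $t_\varepsilon\in[0,1]$. Almost everywhere on $Y_\varepsilon$ we have $1-t_\varepsilon=w_\varepsilon$. On a gap, $1-t_\varepsilon$ is the average of $w_\varepsilon$ over the gap.*
4. *We have $Z_\varepsilon=a\varepsilon U_\varepsilon$, and*
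$$R_\varepsilon=\int_1^{\hat y}t_\varepsilon\,w_\varepsilon^{a\varepsilon}\,y^{-a}dy,\qquad U_\varepsilon=\frac1{1+a\varepsilon}\int_1^{\hat y}w_\varepsilon^{1+a\varepsilon}\,y^{-a}dy .$$

Let $\mathbb E$ denote the uniform average over a gap. The function $w_\varepsilon^{a\varepsilon}y^{-a}=N_\varepsilon^{-a}$ is constant there, so it equals its own geometric mean. Jensen's inequality gives
$$w_\varepsilon^{a\varepsilon}y^{-a}\le(1-t_\varepsilon)^{a\varepsilon}e^{-a\mathbb E\ln y}\le(1-t_\varepsilon)^{a\varepsilon}\,\mathbb E\,y^{-a}.\tag{3}$$
In particular,
$$R_\varepsilon\le\int_1^{\hat y}t_\varepsilon(1-t_\varepsilon)^{a\varepsilon}y^{-a}dy.\tag{4}$$

If $t_\varepsilon$ did not depend on $\varepsilon$, we could integrate (4) over $\varepsilon$ and maximize pointwise to obtain $\tau^*$. The difficulty is that it does depend on $\varepsilon$ inside gaps.

## 4 Optimal top brackets

In a gap of the more elastic of two groups, that group faces only the average marginal rate. The government can distribute this average over the gap so as to collect the most from the other group. The next lemma shows that a single rate nevertheless does at least as well on both groups. In it, $p$ stands for a rescaled marginal rate and $e^\xi$ for the Pareto weight.

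**Lemma 3 (A flat rate dominates a gap).** *Let $\rho\in[1,5]$. Let $\xi$ have mean zero and a density that is nonincreasing on a bounded interval and zero elsewhere, and put $S=\mathbb Ee^\xi$. Let $p\ge0$ be a bounded random variable on the same space, with mean $\bar p$. Then there is $q>0$ such that*
$$\mathbb E\big[pe^{\xi-p}\big]\le Sqe^{-q}\qquad\text{and}\qquad\bar pe^{-\rho\bar p}\le Sqe^{-\rho q},$$
*and at least one of these inequalities is strict.*

The constant five comes from this lemma, whose proof is in Appendix B. To apply it, fix a rate $\tau\in(0,1)$, write $w=1-\tau$, and define the normalized gain from group $\varepsilon$ by
$$r(\varepsilon)=w^{-a\varepsilon}\big(R_\varepsilon(T)-R_\varepsilon(T_\tau)\big)=w^{-a\varepsilon}R_\varepsilon(T)-\frac{\tau}{a-1}.$$
The total gain $R(T)-R(T_\tau)$ has the sign of $\int r\,d\pi_\tau$.

**Lemma 4 (Two elasticities).** *Let $\varepsilon_1\le\varepsilon_2\le5\varepsilon_1$. Let $\theta_1,\theta_2>0$ satisfy $\theta_1+\theta_2=1$ and $\theta_1\varepsilon_1+\theta_2\varepsilon_2=\varepsilon_\tau$. Then $\theta_1r(\varepsilon_1)+\theta_2r(\varepsilon_2)<0$ for every bracket schedule $T\ne T_\tau$.*

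*Proof.* Put $\rho=\varepsilon_2/\varepsilon_1$ and $\hat p=\varepsilon_1/\varepsilon_\tau$, and define
$$\Lambda(p)=\theta_1pe^{\hat p-p}+\theta_2pe^{\rho(\hat p-p)}.$$
Then $\Lambda(\hat p)=\hat p$ and $\Lambda'(\hat p)=0$. At any critical point $p>0$, we have $(\ln\Lambda)''=V-1/p^2$, where $V$ is the variance of a distribution on $\{1,\rho\}$ with mean $1/p$. By (2) this is negative. Hence $\hat p$ is the unique maximizer of $\Lambda$ on $[0,\infty)$.

For $t\in[0,1]$ and $p=\hat p\,t/\tau$, the inequality $x\le e^{x-1}$ gives
$$\Big(\frac{1-t}{w}\Big)^{a\varepsilon_1}\le e^{\hat p-p},\qquad\Big(\frac{1-t}{w}\Big)^{a\varepsilon_2}\le e^{\rho(\hat p-p)}.\tag{5}$$
We bound $\sum_i\theta_iw^{-a\varepsilon_i}R_{\varepsilon_i}$ using (4) for group 1 and Lemma 2 for group 2. Let $p(y)=\hat p\,t_{\varepsilon_1}(y)/\tau$.

Since $Y_{\varepsilon_2}\subseteq Y_{\varepsilon_1}$, we have $t_{\varepsilon_1}=t_{\varepsilon_2}$ almost everywhere on $Y_{\varepsilon_2}$. There the combined integrand is at most $(\tau/\hat p)\Lambda(p(y))y^{-a}\le\tau y^{-a}$, with equality only if $t_{\varepsilon_2}(y)=\tau$.

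On a gap of group 2, $t_{\varepsilon_2}$ is the average of $t_{\varepsilon_1}$. Let $y$ be uniform on the gap and put $\xi=-a(\ln y-\mathbb E\ln y)$. The density of $\xi$ is proportional to $e^{-\xi/a}$ on a bounded interval. By (3), (5) and Lemma 3, the average of the combined integrand over the gap is at most
$$\frac\tau{\hat p}\,e^{-a\mathbb E\ln y}\Big(\theta_1\mathbb E\big[pe^{\xi+\hat p-p}\big]+\theta_2\bar pe^{\rho(\hat p-\bar p)}\Big)<\frac\tau{\hat p}\,\Lambda(q)\,\mathbb E\,y^{-a}\le\tau\,\mathbb E\,y^{-a}.$$

Adding up gives the bound $\tau/(a-1)$. Equality requires that $\hat y=\infty$, that group 2 has no gaps, and that $t_{\varepsilon_2}=\tau$ almost everywhere. In that case $T=T_\tau$. ∎

**From pairs to populations.** For $\varepsilon_1<\varepsilon_\tau<\varepsilon_2$ in $[\varepsilon_L,\varepsilon_H]$, Assumption 1 and Lemma 4 give
$$(\varepsilon_2-\varepsilon_\tau)\,r(\varepsilon_1)+(\varepsilon_\tau-\varepsilon_1)\,r(\varepsilon_2)\le0 .$$
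Let $m_+=\int(\varepsilon-\varepsilon_\tau)^+d\pi_\tau$ and $m_-=\int(\varepsilon_\tau-\varepsilon)^+d\pi_\tau$. Integrating over both elasticities yields
$$m_+\int_{\varepsilon<\varepsilon_\tau}r\,d\pi_\tau+m_-\int_{\varepsilon>\varepsilon_\tau}r\,d\pi_\tau\le0.\tag{6}$$
The inequality is strict if $T\ne T_\tau$ and $m_+,m_->0$.

Now take $\tau=\tau^*$, so that $m_+=m_-$, and let $T\ne T_{\tau^*}$. Lemma 4 with $\varepsilon_1=\varepsilon_2$ gives $r(\varepsilon_\tau)<0$. If $m_+=0$, all the mass is at $\varepsilon_\tau$. Otherwise (6) is strict. In both cases $\int r\,d\pi_\tau<0$, which proves our main result.

**Proposition 1 (Global optimality).** *Under Assumption 1, the flat bracket $T_{\tau^*}$ raises strictly more revenue than every other bracket schedule.*

**Implications.** The result extends to a government that gives top earners a welfare weight $g$.

**Corollary 1.** *Let $g\in[0,1)$ and let $\tau$ solve $\tau=(1-g)/(1-g+a\bar\varepsilon(\tau))$. Under Assumption 1, $T_\tau$ is the unique maximizer of $R+gU$ among bracket schedules.*

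*Proof.* Put $w=1-\tau$ and $\lambda=(1-g)/(1-gw)\in(0,1]$. Consider a taxpayer with income $1+x$, net bracket income $c=x-T(1+x)$ and cost $d$ of the income above $1$. She contributes
$$x-c+g(c-d)=(1-gw)(x-\lambda c)+g(wx-d).$$
Her choice under $T_\tau$ maximizes the last term.

The quantity $x-\lambda c$ is the tax due under the bracket schedule $\tilde T=(1-\lambda)(y-1)^++\lambda T$. Type $(n\lambda^{-\varepsilon},\varepsilon)$ chooses under $\tilde T$ what $(n,\varepsilon)$ chooses under $T$. Hence the integral of $x-\lambda c$ is the revenue of $\tilde T$ when $dF$ is replaced by $\lambda^{-a\varepsilon}dF$.

In that economy, the rate $1-\lambda w$ has income weights $\pi_\tau$. It solves (1), because $\lambda w/(1-\lambda w)=(1-g)w/\tau=a\bar\varepsilon(\tau)$. By Proposition 1 this revenue is maximal exactly when $\tilde T=T_{1-\lambda w}$, that is, when $T=T_\tau$. ∎

### 4.1 Illustrative example: sorting two groups

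We now drop Assumption 1 and show that its constant is the best possible.

**Proposition 2 (Sharpness).** *Let $F$ have support $\{\varepsilon_1,\varepsilon_2\}$ with $\varepsilon_1<\varepsilon_2$, and let $\tau$ solve (1). Put $\alpha=a\varepsilon_1$, $\beta=a\varepsilon_2$ and $\gamma=a\varepsilon_\tau$. If*
$$(\beta-\gamma)(\gamma-\alpha)>\alpha\,(2\gamma+1-\alpha)\,(1+1/\beta),\tag{7}$$
*then some bracket schedule with marginal rates in $(0,1)$ raises more revenue than $T_\tau$. For every $a>1$, Proposition 1 becomes false if the number $5$ in Assumption 1 is replaced by any larger number.*

The improving schedule tilts the marginal rate downward over a short range of incomes and keeps its average fixed. The elastic group skips the range. The inelastic group pays the higher rate at the bottom of the range, where the tax base is largest.

For example, take $a=1.5$ and $\bar\varepsilon=0.25$, with elasticities $0.05$ and $0.8$. The two sides of (7) are $0.2475$ and about $0.230$, so the flat rate of 73 percent is not optimal.

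The factor five is sharp as a bound that holds for all levels of the elasticities. For a given value of $a\varepsilon_L$ a larger ratio may be admissible, and we do not determine it.

## 5 Optimal asymptotic tax rates

We now allow an arbitrary schedule below the threshold. Call a schedule *optimal at the top* if no schedule that agrees with it on $[0,1]$ raises more revenue. If the government values revenue and gives zero weight to types with $n>1$, every solution of its full problem has this property. This holds whatever the distribution and the welfare weights of the other types.

**Proposition 3 (Convergence to the Diamond–Saez rate).** *Under Assumption 1, every schedule $T$ that is optimal at the top satisfies $T(y)/y\to\tau^*$ as $y\to\infty$.*

Proposition 1 alone does not imply this. Attaching a flat bracket to a schedule with a higher marginal rate makes taxpayers from below jump into the bracket. We handle this with a constrained version of Proposition 1.

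**Lemma 5 (Revenue under a utility bound).** *Suppose Assumption 1 holds and let $\tau\in[\tau^*,1)$. If a bracket schedule $T$ satisfies $U_{\varepsilon_H}(T)\le U_{\varepsilon_H}(T_\tau)$, then $R(T)\le R(T_\tau)$.*

To outperform a rate that is too high, a schedule must therefore leave more utility to the most elastic taxpayers. In Appendix E we show that this forces an average of the marginal rates above $y$ to fall with $y$, and that its limit can only be $\tau^*$.

## Appendix A. Proof of Lemma 2

Write $C(y)=y-T(y)$. This function is upper semicontinuous, so the optimal income correspondence has a closed graph.

*Part 1.* Suppose that $Y_\varepsilon\subseteq[1,B]$. Letting $n\to\infty$ shows that $C$ attains its global maximum on $[1,B]$. Then no taxpayer of any elasticity earns more than $B$, so $\hat y$ does not depend on $\varepsilon$.

If points of $Y_\varepsilon$ converge to $y\in(1,\hat y)$, the corresponding skills exceed $1$ and are bounded by single crossing. Hence $y\in Y_\varepsilon$. The statement about gaps follows, since $1\in Y_\varepsilon$ and $\hat y=\sup Y_\varepsilon$.

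*Part 2.* Skills below $N=N_\varepsilon(y)$ earn at most $y$, and skills above it earn more. By the closed graph, $N$ has optimal incomes $y'\le y\le y''$. Lower skills earn at most $y'$ and higher skills at least $y''$. So every point of $Y_\varepsilon\cap[y',y'']$ is optimal for $N$. These points include $y$ if $y\in Y_\varepsilon$, and the endpoints of its gap otherwise. Constancy of $N_\varepsilon$ on a gap follows from its definition.

*Part 3.* On $Y_\varepsilon$, both $T$ and $C$ are nondecreasing, which gives $t_\varepsilon\in[0,1]$. Almost every $y\in Y_\varepsilon$ is a two-sided accumulation point of $Y_\varepsilon$ at which the interpolated schedule is differentiable. There, optimality for $N_\varepsilon(y)$ gives $1-t_\varepsilon=w_\varepsilon$. On a gap $(y_1,y_2)$, indifference gives $C(y_2)-C(y_1)=\int_{y_1}^{y_2}w_\varepsilon$.

*Part 4.* The mass earning more than $y$ is $N_\varepsilon(y)^{-a}=w_\varepsilon^{a\varepsilon}y^{-a}$. Fubini's theorem gives the formula for $R_\varepsilon$, and also
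$$Z_\varepsilon=\int_1^{\hat y}\!\!\int_{N_\varepsilon(y)}^\infty(y/n)^{1/\varepsilon}an^{-a-1}dn\,dy=\frac{a\varepsilon}{1+a\varepsilon}\int_1^{\hat y}w_\varepsilon^{1+a\varepsilon}y^{-a}dy .$$
Let $u(n)$ and $d(n)$ be the utility and the cost of skill $n$ in the bracket. By the envelope theorem, $u(n)=\int_1^n d(n')/(\varepsilon n')\,dn'$ for $n\ge1$. Integrating over $n$ gives $U_\varepsilon=Z_\varepsilon/(a\varepsilon)$. ∎

## Appendix B. Proof of Lemma 3

**Step 1: choice of $q$.** Note that $S>1$ and that $pe^{-p}\le e^{-1}$. If $\bar p\ge1$, then $q=1$ works, and the second inequality is strict.

Let $\bar p<1$ and put $p_0=\max\{\bar p,1/5\}$. Then $\bar pe^{-\rho\bar p}\le p_0e^{-\rho p_0}$. For $q\ge p_0$, the second inequality of the lemma therefore follows from $p_0e^{-5p_0}\le Sqe^{-5q}$.

If this holds at $q=1$, take $q=1$. The first inequality is then strict because $\bar p<1$. Otherwise there is $q\in(p_0,1)$ with
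$$S=(p_0/q)\,e^{5(q-p_0)},\tag{8}$$
and it remains to prove that $\mathbb E[pe^{\xi-p}]<Sqe^{-q}$.

**Step 2: a Lagrangian bound.** Fix $b\in(0,1)$, to be chosen later. Put $s=1-b$, $\mu=se^{-b}$ and
$$f(x)=\max_{p\in\mathbb R}\,\{pe^{x-p}-\mu p\}.$$
Then $\mathbb E[pe^{\xi-p}]\le\mu p_0+\mathbb Ef(\xi)$.

The maximizer is $1-z(x)$, where $z>0$ solves $ze^{z-1+x}=\mu$. Let $\sigma=z/(1+z)$. Then $z(0)=s$, $z'=-\sigma$ and $\sigma'=-\sigma(1-\sigma)^2$. Differentiating $f=\mu(1-z)^2/z$ gives
$$f''=\frac{\mu(1-\sigma)^2}{\sigma}=\frac{e^{x+z-1}}{1+z},\qquad f''-f''''=\mu\psi,\qquad\psi=\sigma^2(1-\sigma)^2(4-3\sigma).$$
In particular, $e^{-x}f''(x)$ is decreasing in $x$. At zero we have
$$f(0)=b^2e^{-b},\qquad k:=f''(0)=\frac{e^{-b}}{1+s},\qquad\mu\psi(0)=k\vartheta,\quad\text{where }\vartheta=\frac{s^3(4+s)}{(1+s)^4}.$$

**Step 3: the uniform distribution is the worst case.** Let $h>0$ solve $\sinh h/h=S$, and let $\zeta$ be uniform on $[-h,h]$. We claim that $\mathbb Ef(\xi)\le\mathbb Ef(\zeta)$.

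Put $\Gamma(x)=\mathbb E(\xi-x)^+-\mathbb E(\zeta-x)^+$. The two means agree, so $\Gamma$ is a compactly supported $C^1$ function and $\mathbb Ef(\xi)-\mathbb Ef(\zeta)=\int f''\Gamma$. The same identity for the exponential function gives $\int e^x\Gamma=0$.

The function $\Gamma''$ is the difference of the two densities. Let $l$ be the larger of $-h$ and the left endpoint of the support of $\xi$. Then $\Gamma''$ has constant weak sign to the left of $l$, is nonincreasing on $(l,h)$, and is nonnegative to the right of $h$. Its weak signs thus follow the pattern $(-,+,-,+)$, possibly with parts missing.

Since $\Gamma'$ and $\Gamma$ vanish at both ends, $\Gamma'$ follows $(-,+,-)$ and $\Gamma$ follows $(-,+)$. Let $x_0$ be a point separating these two parts. Then
$$\int f''\Gamma=\int\big(e^{-x}f''(x)-e^{-x_0}f''(x_0)\big)e^x\,\Gamma(x)\,dx\le0 .$$

**Step 4: a bound for the uniform distribution.** Two more differentiations give
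$$\frac{\psi''}{\psi}=\frac{(1-\sigma)^2}{4-3\sigma}\,P(\sigma),\qquad P(\sigma)=16-115\sigma+210\sigma^2-105\sigma^3 .$$
The cubic $P$ is positive on $[0,0.2]$, exceeds $-2.44$ on $[0.2,0.3]$, and exceeds $-3.15$ on $[0.3,1]$. Its minimum is attained near $0.385$. The factor in front is decreasing, and is below $0.189$ at $0.2$ and below $0.1581$ at $0.3$. Hence $\psi''+\psi/2\ge0$.

Use a subscript $e$ for the even part of a function. By variation of constants, $\psi_e(x)\ge\psi(0)\cos(x/\sqrt2)$ for $|x|\le2$. As $\psi\ge0$, it follows that $\psi_e(x)\ge\psi(0)(1-x^2/4)$ for all $x$. Now consider
$$D(x)=k\cosh x-f_e''(x)-k\vartheta\Big(\frac{x^2}4+\frac{\cosh x-1}2\Big).$$
It satisfies $D(0)=D'(0)=0$ and $D''-D=\mu\psi_e-k\vartheta(1-x^2/4)\ge0$. So $D\ge0$, and therefore
$$f_e''(x)\le k\big[\cosh x-\vartheta\,(x^2/2+x^4/48)\big].$$
Integrating twice and averaging over $[-h,h]$ gives
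$$\mathbb Ef(\zeta)\le f(0)+k\Big[S-1-\vartheta\,\frac{h^4}{120}\Big(1+\frac{h^2}{84}\Big)\Big].$$

Next we bound $h$ from below in terms of $m=\frac12\ln S$. The function $\ell(x)=\coth x-1/x$ solves $\ell'=1-\ell^2-2\ell/x$. Put $\nu=\sqrt{9+x^2}$ and $j=x/\nu$. Then
$$j'-(1-j^2-2j/x)=(2\nu-3)(\nu-3)/\nu^3\ge0 .$$
So $x^2(j-\ell)\exp\int_0^x(j+\ell)$ is nondecreasing and starts at zero, which gives $\ell\le j$. Integrating over $[0,h]$ yields $2m\le\sqrt{9+h^2}-3$, that is, $h^2\ge12m+4m^2$. Consequently
$$\frac{h^4}{120}\Big(1+\frac{h^2}{84}\Big)\ge1.2\,m^2\Big(1+\frac m3\Big)^2\Big(1+\frac m7+\frac{m^2}{21}\Big)\ge1.2\,\varphi(m),$$
where $\varphi(m)=m^2+0.8m^3+0.25m^4$.

Combine Steps 2–4 and multiply by $(1+s)e^b$. It suffices to find $b$ such that
$$S\big[1-(1+s)qe^{b-q}\big]<s^2+s(1+s)(b-p_0)+1.2\,\vartheta\,\varphi(m).\tag{9}$$

**Step 5: the case $q\ge0.9$.** Take $b=q$ and put $\delta=q-p_0>0$. The bracket in (9) equals $s^2$. By (8), it is enough to show that
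$$(1-\delta/q)\,e^{5\delta}<1+\frac{2-q}{1-q}\,\delta .$$
We prove $(1-\delta/Q)e^{5\delta}<1+c\delta$ on $(0,Q)$ for two pairs $(Q,c)$. The pair $(0.92,\,11)$ covers $q\le0.92$, and the pair $(1,\,13.5)$ covers $q\ge0.92$.

The logarithm of the ratio of the two sides vanishes at $0$ and has derivative
$$5-\frac{1+cQ}{(Q-\delta)(1+c\delta)} .$$
This derivative has signs $(-,+,-)$, so we need only check the inequality at its larger zero.

- For the first pair, that zero lies in $(0.645,0.646)$. There the left side is below $7.6$ and the right side is above $8$.
- For the second pair, it lies in $(0.734,0.735)$. There the left side is below $10.5$ and the right side is above $10.9$.

**Step 6: the case $q<0.9$.** Take $b=(p_0+q)/2$ and put
$$\eta=\frac{q-p_0}2,\qquad X=\frac{1+s}s\,\eta,\qquad A(s)=\frac{(1-2s)^2}{1-s^2},\qquad K(s)=\frac{1.2\,s(4+s)}{(1+s)^4}.$$
We have $0<\eta\le\min\{s-0.1,\;0.8-s\}\le0.35$. Hence $X<1.13$, the largest bound occurring at $s=0.45$.

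By (8), $m=5\eta-\operatorname{artanh}(\eta/b)$. Since $\operatorname{artanh}x\ge x+x^3/3$,
$$\Delta:=X-m\ \ge\ A(s)X+\frac13\Big(\frac s{1-s^2}\Big)^3X^3.\tag{10}$$

The bracket in (9) is $B(\eta)=1-(1+s)(1-s+\eta)e^{-\eta}$, with $B(0)=s^2$. Writing $\chi=e^\eta-1-\eta$, we have $e^\eta B=s(s-\eta)+\chi>0$ and
$$(\ln B)'=-\frac{1+s}s\Big(1-\frac{\chi}{s(s-\eta)+\chi}\Big).$$
For $\eta\le0.35$ we have $\chi\le\frac47\eta^2$. Also $s(s-\eta)+\frac47\eta^2\ge\frac9{16}s^2$. The last fraction increases with $\chi$, so it is at most $\frac{64}{63}\eta^2/s^2$. Integrating gives
$$B\le s^2e^{-X+J},\qquad J=\frac{0.34\,X^3}{(1+s)^2}.$$
After division by $s^2$, inequality (9) follows from
$$e^{X-2\Delta+J}<1+X+K(s)\varphi(m).\tag{11}$$

*Case (a): $s\le0.28$.* Here $\eta/s\le9/14$, so $X\le0.823$ and $J\le0.141X$. Also $A(s)\ge0.21$. The exponent in (11) is at most $0.721X$, while $\ln(1+X)\ge0.729X$ by concavity. This proves (11).

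*A reduction for the other cases.* Put $M=X-X^3/15<1.04$ and $K_0=\min\{K(s),8/15\}$. We will check in each case that $\Delta\ge X^3/15$, so that $m\le M$.

The function $x\mapsto e^{-x}(1+X+K_0\varphi(x))$ is decreasing on $[0,M]$, because there
$$K_0(\varphi'-\varphi)\le\tfrac8{15}(2x+1.44x^2)<1+x\le1+X .$$
Bernoulli's inequality gives
$$\frac{\varphi(M)}{X^2}\ge1+X\Big(0.8+\frac{7X}{60}-0.16X^2-\frac{X^3}{15}\Big)\ge1+0.63X .$$
The last step holds because the expression in parentheses is concave and exceeds $0.63$ at $0$ and at $1.13$. Multiplying (11) by $e^{-m}$ and using these two facts, we see that it suffices to prove
$$e^{M-\Delta+J}<1+X+K_0X^2(1+0.63X).\tag{12}$$

Finally, $K'$ has the sign of $4-10s-2s^2$, so $K$ is single-peaked. Its relevant values are $K(0.28)>K(0.5)=8/15$, $K(0.6)>1/2$ and $K(0.8)>0.438$.

*Case (b): $0.28\le s\le0.5$.* Here $K_0=8/15$. Since $0.78X^2<1$, (10) gives $\Delta\ge H(s)X^3$, where
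$$H(s)=0.78\,A(s)+\frac13\Big(\frac s{1-s^2}\Big)^3 .$$
Both terms are convex; for the first, write $A(s)=\frac1{2(1-s)}+\frac9{2(1+s)}-4$. We use two tangent lines.

- We have $H(0.433)>0.0676$ and $0<H'(0.433)<0.02$. So $H>0.0669$ on $[0.4,0.5]$.
- We have $H(0.4)>0.073$ and $H'(0.4)<-0.33$. So $H(s)>0.073+0.33(0.4-s)$ on $[0.28,0.4]$.

The function $0.34/(1+s)^2-8/75$ is convex and decreasing. It is below $0.101$ at $0.28$ and below $0.0669$ at $0.4$. Thus
$$H(s)\ge\max\Big\{\frac1{15},\ \frac{0.34}{(1+s)^2}-\frac8{75}\Big\}.$$
This gives $\Delta\ge X^3/15$ and $M-\Delta+J\le X+X^3/25$.

The function $(e^{X+X^3/25}-1-X)/X^2$ is a power series with nonnegative coefficients, hence convex. It equals $1/2$ at $0$ and is below $0.901$ at $1.13$. The affine function $\frac8{15}(1+0.63X)$ exceeds $1/2$ at $0$ and $0.913$ at $1.13$. This proves (12).

*Case (c): $0.5\le s<0.8$.* Here $X\le0.9$ and $0\le A(s)\le1$. By (10), $\Delta\ge A(s)X+\frac8{81}X^3\ge X^3/15$. Since $J\le0.152X^3$, we get $M-\Delta+J\le(1-A(s))X$. The left side of (12) is therefore at most
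$$1+X-A(s)X+X^2/2+X^3/4 .$$
We have $0.63K_0>1/4$, so it remains to check that $A(s)\ge(1/2-K_0)X$. For $s\le0.6$ the right side is negative. For $s\ge0.6$ we have $A(s)\ge1/16>1/2-0.438$. This proves (12) and the lemma. ∎

## Appendix C. Proof of Proposition 2

Let $w=1-\tau=\gamma\tau$, and let $\theta_1,\theta_2$ be the weights of $\pi_\tau$. By (1), $\theta_1(\gamma-\alpha)=\theta_2(\beta-\gamma)$. Put
$$k=\frac{\gamma-\alpha}{\alpha(2\gamma+1-\alpha)}.$$
Then $k<1/\alpha$, and (7) implies $k>1/\beta$.

Fix $y_0>1$ and a small $d>0$. At incomes $y=y_0(1+x)$ with $|x|<d$, replace the net-of-tax rate $w$ by $w(1+akx)$. The tax bill is unchanged outside this interval, and the net rate jumps down at both of its ends.

For small $d$, the function $y(1-T'(y))^{-\varepsilon_1}$ is increasing, so it is the threshold skill of group 1. For group 2 the corresponding function is decreasing on the interval, so that group chooses no interior point.

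The skill in group 2 that is indifferent between the endpoints has average marginal cost $w$ over the interval. Its marginal cost is thus below $w$ at the left endpoint and above $w$ at the right one. Both endpoints are therefore optimal for it, and the thresholds outside the interval are unchanged.

Let $x$ be uniform on $[-d,d]$. By Lemma 2, the change in revenue is a positive multiple of
$$\theta_1\,\mathbb E\big[(1-\gamma akx)(1+akx)^\alpha(1+x)^{-a}\big]+\theta_2\big(\mathbb E(1+x)^{1/\varepsilon_2}\big)^{-\beta}-\mathbb E(1+x)^{-a}.$$
Expanding in $d$, this equals
$$\frac{a^2d^2}6\Big[\theta_1\frac{(\gamma-\alpha)^2}{\alpha(2\gamma+1-\alpha)}-\theta_2\Big(1+\frac1\beta\Big)\Big]+O(d^3).$$
By (7) it is positive for small $d$.

For the last claim, take any $\rho\in(5,5.8)$ and set $\beta=\rho\alpha$ and $\gamma=2\alpha$. Choose the two masses of $F$ so that $\tau=1/(1+\gamma)$ solves (1). The factor in (2) is still below one, so $\tau$ is the unique best flat rate. Condition (7) reads
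$$\rho-2>\Big(3+\frac1\alpha\Big)\Big(1+\frac1{\rho\alpha}\Big),$$
which holds for large $\alpha$. ∎

## Appendix D. Proof of Lemma 5

Write $w=1-\tau$, and let $\Delta$ denote the change from $T_\tau$ to $T$. Under $T_\tau$, each taxpayer maximizes $w(y-1)$ minus her cost. Hence $w\,\Delta G_\varepsilon\le\Delta Z_\varepsilon=a\varepsilon\,\Delta U_\varepsilon$. Since $R_\varepsilon=G_\varepsilon-(1+a\varepsilon)U_\varepsilon$, we obtain
$$\Delta R_\varepsilon\le(\varepsilon/\varepsilon_\tau-1)\,\Delta U_\varepsilon.\tag{13}$$

Index taxpayers by $z=nw^\varepsilon$, which has density $w^{a\varepsilon}az^{-a-1}$. The utility gain of taxpayer $z$ is
$$\max_{y\ge1}\Big\{T_\tau(y)-T(y)-w\int_{\max\{z,1\}}^y\big((x/z)^{1/\varepsilon}-1\big)dx\Big\}.$$
For every $y\ge1$, the integral is nonincreasing in $\varepsilon$. So $w^{-a\varepsilon}\Delta U_\varepsilon$ is nondecreasing in $\varepsilon$, and $\Delta U_\varepsilon\le0$ for all $\varepsilon\le\varepsilon_H$. By (13), $r(\varepsilon)\le0$ for $\varepsilon_\tau\le\varepsilon\le\varepsilon_H$.

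If $m_-=0$, there is no mass below $\varepsilon_\tau$ and we are done. Otherwise $m_+\ge m_->0$ by Lemma 1, and (6) gives
$$\int_{\varepsilon<\varepsilon_\tau}r\,d\pi_\tau\le-\frac{m_-}{m_+}\int_{\varepsilon>\varepsilon_\tau}r\,d\pi_\tau\le-\int_{\varepsilon\ge\varepsilon_\tau}r\,d\pi_\tau .$$
Hence $\int r\,d\pi_\tau\le0$. ∎

## Appendix E. Proof of Proposition 3

Put $w^*=1-\tau^*$ and $\beta=a\varepsilon_H$. Let $Y$ be the set of incomes that are optimal under $T$ for some type with elasticity $\varepsilon_H$. This elasticity need not belong to the support of $F$.

**Step 1: $Y$ is unbounded.** Suppose that $Y\subseteq[0,B]$ with $B\ge1$. As in Lemma 2, net income is bounded above and nobody earns more than $B$. Replace $T$ by $\min\{T(y),\,T(B)+y/2\}$, which agrees with $T$ on $[0,B]$. Anyone who changes her income now pays more than $T(B)$. All sufficiently high skills do change, because net income has become unbounded. Revenue rises, a contradiction.

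**Step 2: replacing the tail.** Call $(y_0,v)$ a *contact* if $y_0>1$ is optimal for a type with elasticity $\varepsilon_H$ and marginal cost $v$ at $y_0$. Then $0<v\le1$. Define two bracket schedules by
$$T^{y_0}(x)=\frac{T(y_0x)-T(y_0)}{y_0},\qquad S_v(x)=\int_1^x\big(1-\min\{vz^{1/\varepsilon_H},w^*\}\big)dz\qquad(x\ge1).$$
Replace $T$ above $y_0$ by $T(y_0)+y_0S_v(y/y_0)$.

The contact type still finds $y_0$ optimal, since above $y_0$ the new net rate never exceeds her marginal cost. By nesting, each type $(y_0v^{-\varepsilon},\varepsilon)$ finds $y_0$ optimal under both schedules. Lower skills keep their incomes, and higher skills choose from $[y_0,\infty)$ under both schedules. The change in revenue is therefore $y_0^{1-a}\big(R(S_v)-R(T^{y_0})\big)$.

Under $S_v$ the threshold skill is $x(1-S_v'(x))^{-\varepsilon}$, which is nondecreasing for all $\varepsilon\le\varepsilon_H$. Optimality of $T$ thus gives
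$$(a-1)R(T^{y_0})\ \ge\ \Psi(v):=(a-1)\int_1^\infty L\big(1-\min\{vx^{1/\varepsilon_H},w^*\}\big)x^{-a}dx.\tag{14}$$
The function $\Psi$ is continuous. By Lemma 1, $\Psi(v)>L(1-v)$ for $0<v<w^*$.

If some contact has $v\ge w^*$, then (14) and Proposition 1 give $T^{y_0}=T_{\tau^*}$, and we are done. Assume from now on that $v<w^*$ at every contact.

**Step 3: a monotone average.** Apply Lemma 2 to the schedules $T^{y_0}$. For large $y$, let $w(y)$ be the resulting effective net rate of group $\varepsilon_H$ at income $y$. It does not depend on $y_0<y$.

If $y\in Y$, then $(y,w(y))$ is a contact. On a gap $(y_1,y_2)$, the function $w$ is increasing and $(y_2,w(y_2-))$ is a contact. So $0<w<w^*$. Define $\omega(y)\in(0,w^*)$ by
$$\omega(y)^{1+\beta}=(a-1)\int_1^\infty w(yx)^{1+\beta}x^{-a}dx.\tag{15}$$
At a contact, Lemma 2 gives $U_{\varepsilon_H}(T^{y_0})=U_{\varepsilon_H}(T_{1-\omega(y_0)})$. Lemma 5 and (14) then imply
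$$L(1-v)<\Psi(v)\le L\big(1-\omega(y_0)\big).\tag{16}$$
Hence $v<\omega(y_0)$ at every large contact.

For $y$ in a gap with upper endpoint $y_2$, the number $\omega(y)^{1+\beta}$ is an average of $\omega(y_2)^{1+\beta}$ and of the values of $w^{1+\beta}$ on $[y,y_2)$. All of these are at least $w(y)^{1+\beta}$. So $w\le\omega$ at all large incomes, and almost everywhere
$$\frac d{dy}\,\omega^{1+\beta}=\frac{a-1}y\big(\omega^{1+\beta}-w^{1+\beta}\big)\ge0 .$$
Thus $\omega$ increases to a limit $\omega_\infty\in(0,w^*]$.

**Step 4: the limit.** Since $w\le\omega_\infty$, equation (15) shows that $x\mapsto w(yx)$ converges to $\omega_\infty$ in measure on bounded subintervals of $[1,\infty)$ as $y\to\infty$. So there are contacts with $y_0\to\infty$ and $v\to\omega_\infty$, where a point in a gap is replaced by the gap's upper endpoint. Taking limits in (16) gives $\Psi(\omega_\infty)\le L(1-\omega_\infty)$. This forces $\omega_\infty=w^*$.

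On a gap $(y_1,y_2)$ we have $w(y)\le w^*(y/y_2)^{1/\varepsilon_H}$. Convergence in measure therefore implies that $y_2/y_1\to1$ as $y_1\to\infty$. It also implies that $\int_y^{2y}w=(w^*+o(1))\,y$.

By Lemma 2, the increment of $T$ between two large points of $Y$ is the integral of $1-w$ between them. Hence $T(y)/y\to\tau^*$ along $Y$. Because $T$ is nondecreasing and $y_2/y_1\to1$ across gaps, the same limit holds along all incomes. ∎

## References

Bergstrom, K. and W. Dodds (2021): "Optimal Taxation with Multiple Dimensions of Heterogeneity," *Journal of Public Economics*, 200, 104442.

Bierbrauer, F., P. Boyer and E. Hansen (2023): "Pareto-Improving Tax Reforms and the Earned Income Tax Credit," *Econometrica*, 91.

Chen, C.-H., J. Ishida and W. Suen (2022): "Signaling under Double-Crossing Preferences," *Econometrica*, 90.

Deneckere, R. and S. Severinov (2017): "Multi-dimensional Screening: A Solution to a Class of Problems," working paper.

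Diamond, P. (1998): "Optimal Income Taxation: An Example with a U-Shaped Pattern of Optimal Marginal Tax Rates," *American Economic Review*, 88, 83–95.

Diamond, P. and E. Saez (2011): "The Case for a Progressive Tax: From Basic Research to Policy Recommendations," *Journal of Economic Perspectives*, 25(4), 165–190.

Jacquet, L. and E. Lehmann (2021): "Optimal Income Taxation with Composition Effects," *Journal of the European Economic Association*, 19.

Karlin, S. and A. Novikoff (1963): "Generalized Convex Inequalities," *Pacific Journal of Mathematics*, 13.

Laffont, J.-J., E. Maskin and J.-C. Rochet (1987): "Optimal Nonlinear Pricing with Two-Dimensional Characteristics," in *Information, Incentives and Economic Mechanisms*, University of Minnesota Press.

Mirrlees, J. (1971): "An Exploration in the Theory of Optimum Income Taxation," *Review of Economic Studies*, 38, 175–208.

Saez, E. (2001): "Using Elasticities to Derive Optimal Income Tax Rates," *Review of Economic Studies*, 68, 205–229.

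Spiritus, K., E. Lehmann, S. Renes and F. Zoutman (2025): "Optimal Taxation with Multiple Incomes and Types," *Theoretical Economics*, 20, 543–581.

Sturm Becko, J. and A. Sztutman: "Efficiency Criteria, Income Taxation, and Heterogeneous Elasticities," circulated earlier as "Income Taxation with Elasticity Heterogeneity."

Werning, I. (2007): "Pareto Efficient Income Taxation," working paper, MIT.

Wilson, R. (1993): *Nonlinear Pricing*, Oxford University Press.

Yang, F. and P. Dworczak (2026): "Searchable Menus," arXiv:2608.17446.
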